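\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lne}{|\ln\eps|}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Point vortices for the lake equations]{A short proof of the point vortex dynamics for the lake equations}
\author{Claude}
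\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hientzsch, Lacave and Miot states that finitely many concentrated vortices in a lake travel along the level lines of the depth, and that their supports stay close to these lines. We give a short proof of this theorem under the same hypotheses, which allow for islands, beaches and vortices of both signs. The supports are confined by means of one singular test function, the inverse of the gap to a moving barrier. This replaces the usual iteration and improves the width of the confinement region from $\lne^{-k}$, $k<1/4$, to $\lne^{-1/2}$, where $\eps$ is the initial size of the vortices. The motion law then follows from the conservation of the total energy and one application of Gr\"onwall's lemma.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the theorem of {\sc L. E. Hientzsch, C. Lacave} and {\sc E. Miot} \cite{HLM} on the motion of several concentrated vortices in a lake. A lake consists of a planar domain $\Omega$ and a depth function $b$, positive in $\Omega$. The vertically averaged velocity $v$ and the pressure $p$ obey
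\begin{equation}\label{eq:lake}
\begin{cases}
\partial_t(bv)+\diver(bv\otimes v)+b\nabla p=0,\quad \diver(bv)=0 &\text{in }\Omega,\\
bv\cdot\boldsymbol n=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
The potential vorticity $\omega=b^{-1}\curl v$ is transported by $v$, and the circulation around each island is constant in time. Global well-posedness for bounded $\omega$, with a depth that may vanish at the shore, is due to {\sc D. Bresch} and {\sc G. M\'etivier} \cite{BM}. It was extended to lakes with islands by {\sc C. Lacave, T. Nguyen} and {\sc B. Pausader} \cite{LNP}.

{\sc G. Richardson} \cite{Ri} predicted that a vortex of intensity $\gamma$ and size $\eps$ has velocity $-\lne\frac{\gamma}{4\pi}\nabla^\perp b/b$ at leading order, where $\nabla^\perp=(-\partial_2,\partial_1)$. {\sc J. Dekeyser} and {\sc J. Van Schaftingen} \cite{DVS} justified this law for one vortex and a depth bounded from below. Several vortices and vanishing depths are treated in \cite{HLM}. The additional difficulty is to show that no vorticity at all reaches another vortex or the shore.

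As in \cite{HLM}, we rescale time so that the vortices have speed of order one. Denoting the islands by $\cI_1,\dots,\cI_{N_{is}}$, we thus study
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_t(b\omega_\eps)+\frac1\lne\diver(bv_\eps\omega_\eps)=0,\qquad \omega_\eps(0,\cdot)=\omega_\eps^0,\\
&\curl v_\eps=b\omega_\eps,\quad \diver(bv_\eps)=0\ \text{ in }\Omega,\qquad bv_\eps\cdot\boldsymbol n=0\ \text{ on }\partial\Omega,\\
&\oint_{\partial\cI_k}v_\eps\cdot\boldsymbol\tau\,\dd s=\Gamma_\eps^k,\qquad k=1,\dots,N_{is}.
\end{aligned}
\right.
\end{equation}

\subsection*{Assumptions and main result}

Our hypotheses are those of \cite{HLM}.

\begin{assumption}\label{ass:lake}
The lake $(\Omega,b)$ has the following form.
\begin{enumerate}[(i)]
\item $\Omega=\widetilde\Omega\setminus\bigcup_{k=1}^{N_{is}}\cI_k$ has a $C^3$ boundary. Here $\widetilde\Omega$ is bounded, open and simply connected, and the $\cI_k\subset\widetilde\Omega$ are compact, simply connected and pairwise disjoint.
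\item $b=c\varphi^\alpha$, where $\alpha\geq0$, $c,\varphi\in C^3(\overline\Omega)$ and $\inf_\Omega c>0$.
\item $\Omega=\{\varphi>0\}$, and $\nabla\varphi$ does not vanish on $\partial\Omega$.
\end{enumerate}
\end{assumption}

Given $z_1^0,\dots,z_{N_v}^0\in\Omega$ and $\rho\geq0$, let $\cC_{\rho,i}$ be the connected component of $z_i^0$ in $\{x\in\overline\Omega:|b(x)-b(z_i^0)|\leq\rho\}$, and let $\cC_i=\cC_{0,i}$.

\begin{assumption}\label{ass:data}
The data satisfy the following conditions.
\begin{enumerate}[(i)]
\item The sets $\cC_1,\dots,\cC_{N_v},\partial\Omega$ are pairwise disjoint.
\item There are $M_0,\eps_0>0$ and $\delta_i\in\{-1,1\}$ such that, for $\eps\in(0,\eps_0]$, we have $\omega_\eps^0=\sum_{i=1}^{N_v}\omega_{\eps,i}^0$ with
\[
\supp\omega_{\eps,i}^0\subset B(z_i^0,M_0\eps),\qquad 0\leq\delta_i\omega_{\eps,i}^0\leq M_0\eps^{-2}.
\]
\item As $\eps\to0$, we have $\gamma_{\eps,i}:=\int_\Omega b\omega_{\eps,i}^0\,\dd x\to\gamma_i\neq0$ and $\Gamma_\eps^k\to\Gamma^k$.
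\end{enumerate}
\end{assumption}

Decreasing $\eps_0$, we assume once and for all that $\eps_0<1/e$, $|\gamma_{\eps,i}-\gamma_i|\leq|\gamma_i|/2$ and $|\Gamma_\eps^k-\Gamma^k|\leq1$.

\begin{remark}\label{rem:rho}
The compact connected sets $\cC_{\rho,i}$ decrease as $\rho\downarrow0$. Their intersection is therefore connected, and so it equals $\cC_i$. By compactness, there is $\rho_b>0$ such that $\cC_{\rho_b,1},\dots,\cC_{\rho_b,N_v},\partial\Omega$ are pairwise disjoint. We fix any such $\rho_b$.
\end{remark}

The limit trajectories are the solutions of
\begin{equation}\label{eq:ODE}
\dot z_i=-\frac{\gamma_i}{4\pi}\frac{\nabla^\perp b(z_i)}{b(z_i)},\qquad z_i(0)=z_i^0.
\end{equation}
Since $b(z_i)$ is constant, $z_i$ stays in the compact set $\cC_i\subset\Omega$ and is global. We also set
\[
z_{\eps,i}(t):=z_i\Big(\frac{\gamma_{\eps,i}}{\gamma_i}\,t\Big),\qquad R_\eps:=\Big(\frac{\ln\lne}{\lne}\Big)^{1/2},
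\]
so that $z_{\eps,i}$ solves \eqref{eq:ODE} with $\gamma_{\eps,i}$ in place of $\gamma_i$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:lake} and~\ref{ass:data}, the global weak solution of \eqref{eq:system} has a decomposition $\omega_\eps=\sum_{i=1}^{N_v}\omega_{\eps,i}$, with $\omega_{\eps,i}(0,\cdot)=\omega_{\eps,i}^0$ and
\[
\omega_{\eps,i}\in L^\infty(\R_+;L^\infty(\Omega))\cap C(\R_+;L^p(\Omega))\quad\text{for all }p\in[1,\infty),
\]
which has the following property. For every $T>0$ there are $\eps_T,C_T>0$, depending only on $\Omega$, $b$, $(z_i^0)$, $(\gamma_i)$, $(\Gamma^k)$, $M_0$ and $T$, such that for all $\eps\leq\min(\eps_0,\eps_T)$, $t\in[0,T]$ and $1\leq i\leq N_v$:
\begin{enumerate}[(i)]
\item we have $|z_{\eps,i}(t)-z_i(t)|\leq C_T|\gamma_{\eps,i}-\gamma_i|$ and
\begin{equation}\label{eq:weak}
\Big|\gamma_i-\int_{B(z_{\eps,i}(t),R_\eps)}b\omega_{\eps,i}(t,x)\,\dd x\Big|\leq|\gamma_{\eps,i}-\gamma_i|+\frac{C_T}{\ln\lne};
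\end{equation}
\item we have
\begin{equation}\label{eq:strong}
\supp\omega_{\eps,i}(t,\cdot)\subset\cC_{\rho_b,i}\cap\Big\{x:|b(x)-b(z_i^0)|\leq\frac{C_T}{\lne^{1/2}}\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{HLM}. Item (i) is the weak concentration and the motion law stated there, with the rates obtained in their proof. Item (ii) is their strong localization, with the exponent $1/2$ instead of any $k<1/4$.

The proof in \cite{HLM} first reduces the problem to one vortex in an external field. It then combines an expansion of the degenerate Green function, local energy and rearrangement estimates, a variance bound for the stream function, and a study of the center of vorticity. For the strong localization, it shows that the mass outside a thin strip is smaller than any power of $\eps$. This last step relies on the iterative scheme of {\sc P. Butt\`a, G. Cavallaro} and {\sc C. Marchioro} \cite{BCM}, which goes back to {\sc C. Marchioro} and {\sc M. Pulvirenti} \cite{MP} and is also used for helical filaments in \cite{DLM}.

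We proceed in the opposite order and confine the supports first. Let $\mu_t$ be the $i$-th vortex, normalized to be a probability measure. We put a barrier at the depth $b(z_i^0)+\beta(t)$ and consider
\[
G(t)=\int\frac{\dd\mu_t(x)}{b(z_i^0)+\beta(t)-b(x)}.
\]
This quantity cannot increase as long as $\beta'$ exceeds $C(1+G)/\lne$. The same expression bounds the transverse speed of a particle that touches the barrier. With $\beta$ of size $\lne^{-1/2}$ and $G\leq\lne^{1/2}$, the barrier is thus never reached. Once the vortices are known to be separated, the conservation of the total energy shows that $\ln|x-y|=\ln\eps+\cO(1)$ on average inside each vortex. Inserting this in the Biot--Savart law gives Richardson's velocity, and Gr\"onwall's lemma concludes.

Several of these ideas have precedents. The closest one to the barrier argument is the work of {\sc D. Cao, J. Fan} and {\sc G. Wang} \cite{CFW} on nonnegative Euler vorticity in the plane. Refining the moment method of \cite{ISG}, they keep the convolution structure of the inequalities for high moments and estimate truncated generating series along a suitable curve. Our $G$ is a generating function for the moments of $b-b(z_i^0)$, and it exploits the same quadratic structure. We use it in closed form, together with the classical idea of following the outermost particle \cite{MP}, so that no moment hierarchy appears. The inequality for $G$ is also an analogue of the Burgers equation satisfied by the Stieltjes transform in Dyson's model \cite{RS}. Concentration by energy goes back to {\sc B. Turkington} \cite{Tu}. It is used for vortex rings in \cite{BeCM,BCM2,GJZ} and for lakes in \cite{DVS}. A moment about the predicted position, rather than about the center of vorticity, appears in \cite{GJZ}. Finally, the conjugation by $\sqrt b$ in Lemma~\ref{lem:BS} comes from \cite{DVS}.

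No result proved in \cite{HLM} is used. We only quote the well-posedness theory, a uniqueness theorem for the continuity equation, and textbook elliptic estimates.

Section~\ref{sec:pre} collects the facts on the lake equations that we need. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from two propositions, which are proved in Sections~\ref{sec:strong} and~\ref{sec:energy}. Appendix~\ref{app:flow} deals with the flow map.

\section{Preliminary results: transport, energy and Biot--Savart law}\label{sec:pre}

We write $\lambda=\lne$, $x^\perp=(-x_2,x_1)$ and $K(x)=x^\perp/|x|^2$. We often use that a function of class $C^1$ in $\Omega$ is Lipschitz on every compact subset of $\Omega$, as one sees by multiplying it by a cutoff.

\subsection{Weak solutions and their flow}

A vector field $u\in W^{1,4}(\Omega)\subset C(\overline\Omega)$ is called \emph{admissible} if $\int_\Omega bu\cdot\nabla\Phi\,\dd x=0$ for all $\Phi\in C^1(\overline\Omega)$. We denote by $\Gamma(u)=(\Gamma^k(u))_k$ its counterclockwise circulations around the islands. The solution in Theorem~\ref{thm:main} is the one given by the following known result.

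\begin{proposition}[\cite{BM,LNP}]\label{prop:WP}
For each $\eps$, system \eqref{eq:system} has a unique global weak solution. For every $T>0$, it satisfies $\omega_\eps\in L^\infty([0,T]\times\Omega)$ and $v_\eps\in C([0,T];W^{1,4}(\Omega))$. At each time, $v_\eps$ is admissible, $\curl v_\eps=b\omega_\eps$ and $\Gamma^k(v_\eps)=\Gamma^k_\eps$. For $\Phi\in C^1([0,T]\times\overline\Omega)$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:weakform}
\Big[\int_\Omega\Phi\, b\omega_\eps\,\dd x\Big]_s^t=\int_s^t\int_\Omega\big(\partial_t\Phi+\lambda^{-1}v_\eps\cdot\nabla\Phi\big)b\omega_\eps\,\dd x\,\dd\tau .
\end{equation}
Moreover, $v_\eps(t,\cdot)$ is log-Lipschitz on $\overline\Omega$, uniformly in $t\in[0,T]$.
\end{proposition}

The last assertion follows, by Morrey's inequality, from the Calder\'on--Zygmund bound $\|\nabla v_\eps\|_{L^p}\leq C_{\eps,T}\,p$ for large $p$, on which uniqueness rests in \cite{BM,LNP}; see also \cite[Theorem 2.1]{AL}. All these properties are used for fixed $\eps$ only. So is the next one, whose proof is in Appendix~\ref{app:flow}.

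\begin{proposition}\label{prop:flow}
The flow $X_t$ of $\lambda^{-1}v_\eps$ is defined for all $t\geq0$. It is continuous in $(t,x)$, of class $C^1$ in $t$, and consists of homeomorphisms of $\Omega$ that preserve the measure $b\,\dd x$. We have $\omega_\eps(t,\cdot)=\omega_\eps^0\circ X_t^{-1}$. For $f\in L^\infty(\Omega)$ and $p\in[1,\infty)$, the map $t\mapsto f\circ X_t^{-1}$ is continuous in $L^p(\Omega)$.
\end{proposition}

\subsection{Stream functions and conservation of the energy}

If $u$ is admissible, the extension of $bu$ by zero is divergence free in $\R^2$. Hence $bu=\nabla^\perp\Psi_u$, where $\Psi_u\in C^1(\overline\Omega)$ vanishes on $\partial\widetilde\Omega$ and equals a constant $c_k(u)$ on $\partial\cI_k$. For admissible $u$ and $w$, an integration by parts gives
\begin{equation}\label{eq:Green}
\int_\Omega bu\cdot w\,\dd x=-\int_\Omega\Psi_u\curl w\,\dd x-\sum_k c_k(u)\Gamma^k(w).
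\end{equation}

\begin{lemma}\label{lem:energy}
The energy $E(t)=\int_\Omega b|v_\eps(t,x)|^2\,\dd x$ is constant.
\end{lemma}

\begin{proof}
Write $v_t=v_\eps(t,\cdot)$, $\omega_t=\omega_\eps(t,\cdot)$ and $\Psi_t=\Psi_{v_t}$. The field $v_t-v_s$ has zero circulations. Thus \eqref{eq:Green} and \eqref{eq:weakform} yield
\begin{align*}
E(t)-E(s)&=-\int_\Omega(\Psi_t+\Psi_s)\,b(\omega_t-\omega_s)\,\dd x\\
&=-\frac1\lambda\int_s^t\int_\Omega b\omega_\tau\,v_\tau\cdot\nabla(\Psi_t+\Psi_s-2\Psi_\tau)\,\dd x\,\dd\tau,
\end{align*}
where we have used $v_\tau\cdot\nabla\Psi_\tau=0$. Since $\tau\mapsto\nabla\Psi_\tau$ is continuous in $C(\overline\Omega)$, the right-hand side is $o(|t-s|)$. Hence $E'=0$.
\end{proof}

\subsection{A local Biot--Savart law}

Let $D\subset\Omega$ be compact. In this subsection, constants depend only on $\Omega$, $b$ and $D$. Every admissible field $w$ satisfies
\begin{equation}\label{eq:elliptic}
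\|\sqrt b\,w\|_{L^2(\Omega)}+\|w\|_{L^\infty(D)}\leq C\big(\|\curl w\|_{L^4(\Omega)}+|\Gamma(w)|\big).
\end{equation}
Indeed, as $b$ is bounded, the Poincar\'e and trace inequalities give
\[
\|\Psi_w\|_{H^1(\Omega)}+\sum_k|c_k(w)|\leq C\|\sqrt b\,w\|_{L^2(\Omega)}.
\]
Formula \eqref{eq:Green} with $u=w$ then bounds the first term of \eqref{eq:elliptic}, and hence also $\|\Psi_w\|_{L^4(\Omega)}$. The second term is bounded by the interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT} for the equation $\diver(b^{-1}\nabla\Psi_w)=\curl w$ and the embedding $W^{2,4}\subset C^1$.

\begin{lemma}\label{lem:BS}
Let $v$ be admissible, with $f=\curl v$ bounded and supported in $D$. Set $M=\|f\|_{L^1}+|\Gamma(v)|$. Then, for every $x\in D$,
\begin{equation}\label{eq:BS}
v(x)=\frac1{2\pi}\int\Big(K(x-y)+\frac{\nabla^\perp b(x)}{2b(x)}\ln|x-y|\Big)f(y)\,\dd y+\cO(M).
\end{equation}
Moreover,
\begin{equation}\label{eq:BSenergy}
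\int_\Omega b|v|^2\,\dd x=-\frac1{2\pi}\iint\sqrt{b(x)b(y)}\,\ln|x-y|\,f(x)f(y)\,\dd x\,\dd y+\cO(M^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $D$, and define
\[
P=\frac1{2\pi}\ln|\cdot|*(\sqrt b\,f),\qquad \psi=\chi\sqrt b\,P,\qquad u=b^{-1}\nabla^\perp\psi .
\]
The field $u$ is admissible and compactly supported in $\Omega$, so $\Gamma(u)=0$. Since $\Delta P=\sqrt b\,f$, we have
\[
\curl u=b^{-1/2}\Delta(\chi P)-\chi P\,\Delta(b^{-1/2})=f-g,
\]
where
\[
g=\chi P\,\Delta(b^{-1/2})-b^{-1/2}\big(2\nabla\chi\cdot\nabla P+P\Delta\chi\big).
\]
Minkowski's inequality gives $\|P\|_{L^4(\Omega)}\leq CM$. Also $|\nabla P|\leq CM$ on $\supp\nabla\chi$, which is at a positive distance from $D$. Therefore $\|\psi\|_{L^4}+\|g\|_{L^4}\leq CM$. The field $w=v-u$ has curl $g$ and circulations $\Gamma(v)$, so \eqref{eq:elliptic} yields
\[
\|\sqrt b\,w\|_{L^2(\Omega)}+\|w\|_{L^\infty(D)}\leq CM .
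\]

For $x\in D$, the value $u(x)$ is the integral term of \eqref{eq:BS} with an extra factor $\sqrt{b(y)/b(x)}$ in the integrand. This factor is $1+\cO(|x-y|)$, so removing it costs $\cO(M)$. This proves \eqref{eq:BS}. Next, $|v|^2=u\cdot(v+w)+|w|^2$, and \eqref{eq:Green} gives
\[
\int_\Omega b|v|^2\,\dd x=-\int_\Omega\psi(f+g)\,\dd x+\int_\Omega b|w|^2\,\dd x=-\int_\Omega\psi f\,\dd x+\cO(M^2),
\]
which is \eqref{eq:BSenergy}.
\end{proof}

\section{Reduction to two estimates}\label{sec:reduction}

From now on, $C$ and $\cO(1)$ refer to constants depending only on $\Omega$, $b$, $(z_i^0)$, $(\gamma_i)$, $(\Gamma^k)$ and $M_0$. The constant $C_T$ may also depend on $T$.

\subsection{Decomposition of the vorticity and of the velocity}

We define
\[
\omega_{\eps,i}(t,\cdot)=\omega_{\eps,i}^0\circ X_t^{-1},\qquad \mu_{i,t}=\gamma_{\eps,i}^{-1}\,b\,\omega_{\eps,i}(t,\cdot)\,\dd x .
\]
By Proposition~\ref{prop:flow}, the $\omega_{\eps,i}$ add up to $\omega_\eps$ and have the regularity stated in Theorem~\ref{thm:main}. Whatever the sign of $\gamma_i$, the measure $\mu_{i,t}$ is a probability measure with density at most $C\eps^{-2}$. It is the image of $\mu_{i,0}$ under $X_t$. Hence, if $\Phi$ is $C^1$ near the support,
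\begin{equation}\label{eq:transport}
\frac{\dd}{\dd t}\int\Phi\,\dd\mu_{i,t}=\int\big(\partial_t\Phi+\lambda^{-1}v_\eps\cdot\nabla\Phi\big)\,\dd\mu_{i,t}.
\end{equation}

We say that the vortices are \emph{separated} at time $t$ if $\supp\mu_{j,t}\subset\cC_{\rho_b,j}$ for every $j$. At such a time, we apply Lemma~\ref{lem:BS} with $D=\bigcup_j\cC_{\rho_b,j}$. We have $M\leq C$, and the kernels are bounded when $x$ and $y$ lie in different sets $\cC_{\rho_b,j}$. Setting $V_i=-\frac{\gamma_{\eps,i}}{4\pi}\nabla^\perp b/b$, we obtain for all $x\in\cC_{\rho_b,i}$
\begin{equation}\label{eq:velocity}
v_\eps(t,x)=\frac{\gamma_{\eps,i}}{2\pi}\int K(x-y)\,\dd\mu_{i,t}(y)-V_i(x)\int\ln|x-y|\,\dd\mu_{i,t}(y)+\cO(1),
\end{equation}
as well as
\begin{equation}\label{eq:E}
2\pi E=-\sum_i\gamma_{\eps,i}^2\iint\sqrt{b(x)b(y)}\,\ln|x-y|\,\dd\mu_{i,t}(x)\,\dd\mu_{i,t}(y)+\cO(1).
\end{equation}

Since $K$ is odd, every bounded vector field $F$ satisfies
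\begin{equation}\label{eq:sym}
\iint K(x-y)\cdot F(x)\,\dd\mu_{i,t}\,\dd\mu_{i,t}=\frac12\iint K(x-y)\cdot\big(F(x)-F(y)\big)\,\dd\mu_{i,t}\,\dd\mu_{i,t}.
\end{equation}
The logarithmic term in \eqref{eq:velocity} is orthogonal to $\nabla b$. This has two consequences when the vortices are separated. First,
\begin{equation}\label{eq:pointwise}
|v_\eps(t,x)\cdot\nabla b(x)|\leq C+C\int\frac{\dd\mu_{i,t}(y)}{|x-y|}\qquad\text{for all }x\in\cC_{\rho_b,i}.
\end{equation}
Second, if $F$ is bounded and parallel to $\nabla b$ on $\supp\mu_{i,t}$, then \eqref{eq:sym} gives
\begin{equation}\label{eq:averaged}
\Big|\int v_\eps\cdot F\,\dd\mu_{i,t}\Big|\leq C\int|F|\,\dd\mu_{i,t}+C\iint\frac{|F(x)-F(y)|}{|x-y|}\,\dd\mu_{i,t}\,\dd\mu_{i,t}.
\end{equation}

We can now state the two estimates on which the theorem rests.

\begin{proposition}\label{prop:strong}
There is a constant $A$ with the following property. For every $T>0$ there is $\eps_T>0$ such that, for $\eps\leq\min(\eps_0,\eps_T)$ and $t\in[0,T]$, the vortices are separated and, for each $i$,
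\[
|b(x)-b(z_i^0)|<(2+At)\lambda^{-1/2}\qquad\text{for all }x\in\supp\mu_{i,t}.
\]
\end{proposition}

\begin{proposition}\label{prop:core}
If the vortices are separated on $[0,T]$, then for all $t\in[0,T]$ and all $i$,
\[
\iint\Big|\ln\frac{|x-y|}\eps\Big|\,\dd\mu_{i,t}(x)\,\dd\mu_{i,t}(y)\leq C(1+T).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:strong} and~\ref{prop:core}}

Item (ii) is Proposition~\ref{prop:strong}. The bound on $z_{\eps,i}-z_i$ holds because $\dot z_i$ is bounded. To prove \eqref{eq:weak}, fix $i$ and write $z=z_{\eps,i}$, so that $\dot z=V_i(z)$. Let
\[
I(t)=\int|x-z(t)|^2\,\dd\mu_{i,t}(x).
\]
By \eqref{eq:transport}, we have $I'=2\int(x-z)\cdot(\lambda^{-1}v_\eps-V_i(z))\,\dd\mu_{i,t}$. We insert \eqref{eq:velocity}. The term containing $K$ vanishes by \eqref{eq:sym}, because $K(x-y)\cdot(x-y)=0$. In the next term, we write $\ln|x-y|=-\lambda+\ln(|x-y|/\eps)$. This gives
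\begin{align*}
I'&=2\int(x-z)\cdot\big(V_i(x)-V_i(z)\big)\,\dd\mu_{i,t}\\
&\quad-\frac2\lambda\iint(x-z)\cdot V_i(x)\,\ln\frac{|x-y|}\eps\,\dd\mu_{i,t}\,\dd\mu_{i,t}+\cO(\lambda^{-1}).
\end{align*}
The field $V_i$ is bounded and Lipschitz on $\cC_{\rho_b,i}$, which contains $z(t)$ and $\supp\mu_{i,t}$. Proposition~\ref{prop:core} thus implies $I'\leq CI+C_T/\lambda$. Since $I(0)\leq M_0^2\eps^2$, Gr\"onwall's lemma yields $I\leq C_T/\lambda$ on $[0,T]$. By Chebyshev's inequality,
\[
\mu_{i,t}\big(\Omega\setminus B(z(t),R_\eps)\big)\leq\frac{I(t)}{R_\eps^2}\leq\frac{C_T}{\ln\lambda},
\]
and \eqref{eq:weak} follows. \qed

\section{Strong localization by a moving barrier}\label{sec:strong}

This section contains the proof of Proposition~\ref{prop:strong}. Set
\[
r=\lambda^{-1/2}\leq1,\qquad \beta(t)=(2+At)\,r,
\]
where $A>0$ is fixed below. We choose $\eps_T$ so small that $\beta(T)\leq\rho_b$, that each closed ball $\overline B(z_j^0,M_0\eps)$ lies in $\Omega$, and that $|b-b(z_j^0)|\leq r$ on this ball. Let $S_j=\supp\mu_{j,0}$, so that $\supp\mu_{j,t}=X_t(S_j)$. We must show that the continuous function
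\[
t\longmapsto\beta(t)-\max_j\max_{a\in S_j}|b(X_t(a))-b(z_j^0)|,
\]
which is positive at $t=0$, has no zero in $[0,T]$.

The vortices are separated on any interval $[0,t]\subset[0,T]$ on which this function is nonnegative. Indeed, for $a\in S_j$, the union of $\overline B(z_j^0,M_0\eps)$ and the path $\{X_s(a):0\leq s\leq t\}$ is then a connected subset of $\{|b-b(z_j^0)|\leq\rho_b\}$ containing $z_j^0$. It therefore lies in $\cC_{\rho_b,j}$.

Suppose that there is a first zero $t_*\in(0,T]$. There are then an index $i$, a point $a_*\in S_i$ and a sign $\sigma\in\{-1,1\}$ such that the gap
\[
h(t,x)=\beta(t)-\sigma\big(b(x)-b(z_i^0)\big)
\]
vanishes at $(t_*,x_*)$, where $x_*=X_{t_*}(a_*)$. Write $\mu_t=\mu_{i,t}$. On $\supp\mu_t$, the gap is positive for $t<t_*$ and nonnegative for $t=t_*$. Define
\[
G(t)=\int\frac{\dd\mu_t(x)}{h(t,x)}=\int\frac{\dd\mu_0(a)}{h(t,X_t(a))},\qquad 0\leq t\leq t_*,
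\]
with the convention $1/0=+\infty$. The function $G$ is $C^1$ on $[0,t_*)$, and $G(0)\leq1/r$. The constants $C_1$ and $C_2$ below do not depend on $A$, $T$ or $\eps$, and we take $A>2\max(C_1,C_2)$.

\medskip
\noindent\emph{Step 1: $G\leq1/r$ on $[0,t_*]$.} Let $t<t_*$ and $F=\nabla(1/h)=\sigma h^{-2}\nabla b$. Omitting $t$, we have for $x,y\in\supp\mu_t$
\[
\frac1{h(x)^2}-\frac1{h(y)^2}=\big(h(y)-h(x)\big)\Big(\frac1{h(x)^2h(y)}+\frac1{h(x)h(y)^2}\Big).
\]
Since $b$ and $\nabla b$ are bounded and Lipschitz on $\cC_{\rho_b,i}$, it follows that
\[
\frac{|F(x)-F(y)|}{|x-y|}\leq C\Big(\frac1{h(x)^2}+\frac1{h(x)^2h(y)}+\frac1{h(x)h(y)^2}\Big).
\]
Each term on the right is a product of a function of $x$ and a function of $y$. Hence \eqref{eq:averaged} gives
\[
\Big|\int v_\eps\cdot F\,\dd\mu_t\Big|\leq C_1(1+G)\int\frac{\dd\mu_t}{h^2}.
\]
Using \eqref{eq:transport} with $\Phi=1/h$, together with $\lambda^{-1}=r^2$ and $\beta'=Ar$, we get
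\begin{equation}\label{eq:G}
G'\leq\big(C_1r^2(1+G)-Ar\big)\int\frac{\dd\mu_t}{h^2}.
\end{equation}
Whenever $G\leq1/r$, we have $r^2(1+G)\leq2r$, and so $G'<0$. Therefore $G\leq1/r$ on $[0,t_*)$. By Fatou's lemma in the variable $a$, this bound also holds at $t_*$.

\medskip
\noindent\emph{Step 2: the touching particle is slower than the barrier.} For $y\in\supp\mu_{t_*}$,
\[
0\leq h(t_*,y)=h(t_*,y)-h(t_*,x_*)\leq C|x_*-y|.
\]
It follows from \eqref{eq:pointwise} that $|v_\eps(t_*,x_*)\cdot\nabla b(x_*)|\leq C_2(1+G(t_*))$. By Step 1,
\[
\frac{\dd}{\dd t}\Big|_{t=t_*}h(t,X_t(a_*))\geq Ar-C_2r^2(1+G(t_*))\geq(A-2C_2)\,r>0 .
\]
But $h(t,X_t(a_*))$ is positive for $t<t_*$ and vanishes at $t_*$, so this derivative cannot be positive. This contradiction proves Proposition~\ref{prop:strong}. \qed

\begin{remark}
No estimate in this section depends on the size of $\|\omega_\eps\|_{L^\infty}$. This is why we do not need to show that the mass far from $\cC_i$ is smaller than a power of $\eps$.
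\end{remark}

\section{Estimate on the size of the cores}\label{sec:energy}

We now prove Proposition~\ref{prop:core}. Define
\[
B_i(t)=\int\sqrt b\,\dd\mu_{i,t},\qquad L_i(t)=\iint\sqrt{b(x)b(y)}\,\ln\frac{|x-y|}\eps\,\dd\mu_{i,t}\,\dd\mu_{i,t},
\]
so that \eqref{eq:E} reads
\[
2\pi E=\sum_i\gamma_{\eps,i}^2\big(\lambda B_i(t)^2-L_i(t)\big)+\cO(1).
\]
The field $\nabla\sqrt b$ is parallel to $\nabla b$ and Lipschitz on $\cC_{\rho_b,i}$. By \eqref{eq:transport} and \eqref{eq:averaged}, we thus have $|B_i'|\leq C/\lambda$, whence $\lambda|B_i(t)^2-B_i(0)^2|\leq CT$. Moreover, $L_i(0)\leq C$, because $|x-y|\leq2M_0\eps$ on the initial support. Since $E$ is constant by Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:L}
\sum_i\gamma_{\eps,i}^2L_i(t)\leq C(1+T).
\end{equation}

The negative part of the logarithm is controlled by the bound on the density. Writing $s_-=\max(-s,0)$, we have for every $x$
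\[
\int\Big(\ln\frac{|x-y|}\eps\Big)_-\dd\mu_{i,t}(y)\leq\frac C{\eps^2}\int_{|\xi|<\eps}\ln\frac\eps{|\xi|}\,\dd\xi\leq C .
\]
As $|s|=s+2s_-$, we deduce from \eqref{eq:L} that
\[
\sum_i\gamma_{\eps,i}^2\iint\sqrt{b(x)b(y)}\,\Big|\ln\frac{|x-y|}\eps\Big|\,\dd\mu_{i,t}\,\dd\mu_{i,t}\leq C(1+T).
\]
Every term of this sum is nonnegative. Since $|\gamma_{\eps,i}|\geq|\gamma_i|/2$ and $b$ has a positive lower bound on $\cC_{\rho_b,i}$, Proposition~\ref{prop:core} follows. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Proof of Proposition~\ref{prop:flow}}\label{app:flow}

Let $U$ be a bounded continuous vector field on $[0,T]\times\R^2$ that is log-Lipschitz in $x$, uniformly in $t$. By Osgood's theorem, it generates a flow of homeomorphisms $X_t$ of $\R^2$, and $X_t$ and $X_t^{-1}$ are continuous in $(t,x)$. We use the following special case of the theorem of {\sc L. Ambrosio} and {\sc P. Bernard} \cite{AB}. If $(\nu_t)$ is a weakly continuous family of signed measures, with bounded total variation, which solves $\partial_t\nu+\diver(U\nu)=0$ in the sense of distributions, then $\nu_t=(X_t)_\#\nu_0$.

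Fix $\eps$ and $T$. On $[0,T]$, the field $\lambda^{-1}v_\eps$ has a bounded, increasing and concave modulus of continuity $\theta$, equal to a multiple of $s(1-\ln s)$ for $s\leq1$. We extend it to $\R^2$ componentwise by
\[
U_k(t,x)=\min_{y\in\overline\Omega}\big(\lambda^{-1}(v_\eps)_k(t,y)+\theta(|x-y|)\big).
\]
This extension is bounded and continuous, and has the same modulus. By admissibility and \eqref{eq:weakform}, the measures $b\,\dd x$ and $b\omega_\eps\,\dd x$, extended by zero outside $\Omega$, both solve the continuity equation for $U$ in $\R^2$. Hence
\[
(X_t)_\#(b\,\dd x)=b\,\dd x,\qquad (X_t)_\#(b\omega_\eps^0\,\dd x)=b\omega_\eps(t,\cdot)\,\dd x .
\]
By the first identity, the homeomorphism $X_t$ preserves the support $\overline\Omega$ of $b\,\dd x$, and therefore also its interior $\Omega$. The two identities together give $\omega_\eps(t,\cdot)=\omega_\eps^0\circ X_t^{-1}$.

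Finally, $t\mapsto f\circ X_t^{-1}$ is continuous in $L^1(b\,\dd x)$ when $f\in C(\overline\Omega)$. Composition with $X_t^{-1}$ is an isometry of $L^1(b\,\dd x)$, so by density the same holds for $f\in L^\infty(\Omega)$. Since $b>0$ in $\Omega$, this map is continuous in Lebesgue measure. Being bounded in $L^\infty$, it is continuous in $L^p(\Omega)$ for every finite $p$. \qed

\end{document}
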